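\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\def\pf{\noindent{\bf Proof.} }
\allowdisplaybreaks

\begin{document}

\begin{center}{\large\sc
The maximum number of maximal and maximum\\ generalized $k$-independent sets in graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of vertices is a {\it generalized $k$-independent set} if every component of the subgraph it induces has fewer than $k$ vertices. For $k=2$ and $k=3$ these are the independent sets and the dissociation sets. Moon and Moser proved that a graph of order $n$ has at most $3^{n/3}$ maximal independent sets, and Tu, Li and Du proved that it has at most $10^{n/5}$ maximal dissociation sets. In this paper we obtain the sharp bound for every $k$. By analysing a modified random greedy process, we show that a graph of order $n$ has at most $\gamma_k^{\,n}$ maximal generalized $k$-independent sets, where
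\[
\gamma_k=\max_{m\geq k}\binom{m}{k-1}^{1/m}.
\]
The maximum is attained at a unique $m$, and equality holds exactly when every component of the graph has order $m$ and is $(m-k+1)$-connected. The same statement holds for maximum sets. We also prove that, for every multiple $s$ of $k-1$, a disjoint union of cliques of nearly equal orders has the most maximal generalized $k$-independent sets of size $s$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and have at least one vertex. Let $k\geq2$ be an integer. A set $S$ of vertices of a graph $G$ is a {\it generalized $k$-independent set} if $G[S]$ contains no tree of order $k$, that is, if every component of $G[S]$ has at most $k-1$ vertices. Such a set is {\it maximal} if no other such set contains it, and {\it maximum} if no other such set is larger. We write $\phi_k(G)$ and $\Phi_k(G)$ for the numbers of maximal and of maximum generalized $k$-independent sets of $G$, and $\phi_k(G,s)$ for the number of maximal ones of size $s$. Clearly $\Phi_k(G)\leq\phi_k(G)$.

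The case $k=2$ gives the independent sets. The case $k=3$ gives the {\it dissociation sets} of Yannakakis \cite{Yannakakis}, who showed that finding a largest one is NP-hard already in bipartite graphs. The name for general $k$ is due to Li and Xu \cite{LiXu}. In the algorithmic literature, finding a maximum generalized $k$-independent set is known as the component order connectivity problem; see \cite{Drange,Kumar}.

Around 1960, Erd\H{o}s and Moser asked how many maximal independent sets a graph of order $n$ can have. Miller and Muller \cite{Miller} and Moon and Moser \cite{Moon} answered the question; in particular, $\phi_2(G)\leq3^{n/3}$, with equality for disjoint triangles. Nielsen \cite{Nielsen} found the maximum of $\phi_2(G,s)$; see also Eppstein \cite{Eppstein} and Byskov \cite{Byskov}. For trees, the maxima of $\phi_2$ and $\Phi_2$ were determined by Wilf \cite{Wilf} and Zito \cite{Zito}, respectively.

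Tu, Zhang and Shi \cite{TuZhangShi} carried this line of research beyond independent sets by determining the maximum of $\Phi_3$ over trees. Li and Xu \cite{LiXu} did the same for $\Phi_4$, and Zhang and Xu \cite{ZhangXu} recently treated $\Phi_k$ over forests for all $k$. Further results on trees and forests can be found in \cite{SunLi,WangXuZhang}. For arbitrary graphs, Tu, Li and Du \cite{TuLiDu} proved by a case analysis on degrees that $\phi_3(G)\leq10^{n/5}$, and they characterized the graphs attaining this bound. To our knowledge, the exponential growth rate of the maximum of $\phi_k$ or $\Phi_k$ over all graphs was not known for any $k\geq4$. The best earlier bound of which we are aware is $(2-1/k)^nn^{O(1)}$. It follows from the bound of Fomin, Gaspers, Lokshtanov and Saurabh \cite{Fomin} on the number of minimal hitting sets of a family of $k$-sets, applied to the connected $k$-sets of $G$.

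We determine the growth rate and the extremal graphs for all $k$. We show in Theorem \ref{main} that every graph $G$ of order $n$ satisfies
\[
\Phi_k(G)\leq\phi_k(G)\leq\gamma_k^{\,n},\qquad\text{where}\quad
\gamma_k=\max_{m\geq k}\binom{m}{k-1}^{1/m}.
\]
The maximum is attained at a unique integer $m_k$. Each of $\Phi_k(G)$ and $\phi_k(G)$ equals $\gamma_k^{\,n}$ if and only if every component of $G$ is an $(m_k-k+1)$-connected graph of order $m_k$. The first values are given below, and $\gamma_k=2-(1+o(1))\frac{\ln k}{2k}$ as $k\to\infty$.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$k$&2&3&4&5&6&7\\
\midrule
$\gamma_k$&$3^{1/3}$&$10^{1/5}$&$35^{1/7}$&$126^{1/9}$&$462^{1/11}$&$1716^{1/13}$\\
&1.4422&1.5849&1.6618&1.7115&1.7468&1.7734\\
$2-1/k$&1.5&1.6667&1.75&1.8&1.8333&1.8571\\
\bottomrule
\end{tabular}
\end{center}

This follows from a stronger inequality that takes the sizes of the sets into account. For integers $1\leq s\leq n$, put $\ell=s/(k-1)$, $q=\lfloor n/\ell\rfloor$ and
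\begin{equation}\label{eq:W}
W(n,s)=\binom{q}{k-1}^{(q+1)\ell-n}\binom{q+1}{k-1}^{n-q\ell}.
\end{equation}
When $\ell$ is an integer, this is the value of $\phi_k$ for a disjoint union of $\ell$ cliques of nearly equal orders with $n$ vertices in total. We prove that
\begin{equation}\label{eq:LYM}
\sum_S\frac1{W(n,|S|)}\leq1,
\end{equation}
where $S$ runs over the maximal generalized $k$-independent sets of $G$. In particular, $\phi_k(G,s)\leq W(n,s)$. For $k=2$ this is Nielsen's theorem, and it appears to be new even for dissociation sets.

To prove \eqref{eq:LYM}, we construct a random process that returns each maximal set $S$ with probability at least $1/W(n,|S|)$. Counting objects through disjoint events in a random order is a classical idea, used by Bollob\'as \cite{Bollobas} and Lubell \cite{Lubell}, and in algorithmic form by Paturi, Pudl\'ak and Zane \cite{PPZ}. The usual random greedy algorithm is not sufficient here. For example, when $k=3$ it returns a given colour class of the $6$-cycle with probability $1/15$, whereas $W(6,3)=6^{3/2}<15$. The difficulty, which does not arise for $k=2$, is that a vertex may be blocked by several small components together. In our process such a vertex chooses one of these components at random and stops its growth.

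Section 2 contains an inequality for two weight functions. In Section 3 we define the process and use that inequality to bound its output probabilities. The extremal results are deduced in Section 4. Throughout, we write $r=k-1$, and we call a generalized $k$-independent set {\it feasible} for short.

\section{The weight functions}

Let $F_0(y)=1$, and for an integer $b\geq1$ let
\[
F_b(y)=b\int_y^1t^r(1-t)^{b-1}\,dt.
\]
If $r+b$ numbers are chosen independently and uniformly from $(0,1)$, then $F_b(y)$ is the probability that each of the last $b$ numbers exceeds both $y$ and all of the first $r$ numbers. In particular, $F_b$ is a polynomial that is positive on $[0,1)$, and $F_b(0)=\binom{r+b}{r}^{-1}$.

\begin{defn}\label{weights}
Given an integer $c\geq0$, the {\it weight functions} are the positive functions $f$ and $g$ on $[0,1)$ determined by
\[
f^rg^c=F_c,\qquad f^rg^{c+1}=F_{c+1}.
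\]
\end{defn}

Fix $c$. For $0<y<1$ define
\begin{gather*}
A=(1-y)\frac{f'}f,\qquad B=-(1-y)\frac{g'}g,\qquad \xi=\frac{1-y}g,\qquad \eta=\frac fy,\\
h=\xi^c\eta^{-r},\qquad \mu=(c+1)(\xi-1),\qquad \Lambda=r\ln\eta.
\end{gather*}

\begin{lem}\label{basic}
The following statements hold on $(0,1)$.

(1) $\mu>0$, $B=h(1+\mu)$ and $rA=ch\mu$. Thus $A\geq0$, and $A>0$ if $c\geq1$.

(2) $f\to1$ and $g\to0$ as $y\to1$. Thus $f\leq1$ on $[0,1)$, and $f<1$ there if $c\geq1$.

(3) $h(1+\mu)\leq1$.

(4) $\Lambda\geq\mu$.
\end{lem}

\pf Put $T=(1-y)/y$. Substituting $t=y+(1-y)\tau$ and expanding $t^r$ gives
\[
F_b(y)=y^r(1-y)^bH_b(T),\qquad\text{where}\quad H_b(T)=\sum_{i=0}^r\frac{r!\,b!}{(r-i)!\,(b+i)!}\,T^i.
\]
This also holds for $b=0$. By Definition \ref{weights}, $h=1/H_c$ and $\xi=H_c/H_{c+1}$. Write $H_{c+1}=\sum_{i=0}^r p_iT^i$. The coefficient of $T^i$ in $H_c$ is $(1+\frac{i}{c+1})p_i$, so
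\begin{equation}\label{eq:mu}
\mu=\frac{\sum_i ip_iT^i}{\sum_i p_iT^i}.
\end{equation}

(1) By \eqref{eq:mu}, $\mu>0$. Logarithmic differentiation of the equations in Definition \ref{weights} gives
\[
cB-rA=ch,\qquad (c+1)B-rA=(c+1)h\xi.
\]
Solving for $A$ and $B$ yields the stated formulas.

(2) As $y\to1$ we have $T\to0$, so $h$, $\xi$ and $\eta$ all tend to $1$. This gives the two limits. The bounds on $f$ follow from the sign of $A$.

(3) By \eqref{eq:mu}, $T\,d\mu/dT$ is the variance of a random variable that takes the value $i$ with probability proportional to $p_iT^i$. Hence $\mu$ and $\xi$ are nondecreasing in $T$, and so nonincreasing in $y$. Since $(1-y)\xi'=\xi(B-1)$, we obtain $B\leq1$.

(4) We have $(1-y)\Lambda'=rA-rT$ and $(1-y)\mu'=(c+1)\xi(B-1)$. By (1),
\[
(1-y)(\Lambda-\mu)'=\big[c-(c+1)\xi\big]h\mu+\big[(c+1)\xi(1-h)-rT\big].
\]
The first term is negative because $\xi>1$. Comparing coefficients shows that
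\[
(c+1)(H_c-1)=\sum_{i=0}^r(r-i)p_iT^{i+1}\leq rTH_{c+1},
\]
and dividing by $H_{c+1}$ shows that the second term is at most $0$. Thus $\Lambda-\mu$ is decreasing. It tends to $0$ as $y\to1$, so it is nonnegative. \qed

\medskip
The next inequality is the analytic part of our proof. By the choice of $f$ and $g$, it is an equality when $a=r$ and $b\in\{c,c+1\}$.

\begin{theo}\label{ineq}
For all integers $0\leq a\leq r$ and $b\geq1$, and all $0<y<1$,
\[
\xi^b\eta^{-a}\geq B-\frac abA.
\]
\end{theo}

\pf Put $x=a/r$ and $w=1+\mu-\mu xc/b$. After division by $h$, Lemma \ref{basic}(1) turns the assertion into
\begin{equation}\label{eq:goal}
\xi^{b-c}e^{(1-x)\Lambda}\geq w.
\end{equation}

\textbf{Case 1.} $b\geq c$.

Either $b=c$ or $b\geq c+1$, so Bernoulli's inequality gives
\[
\xi^{b-c}\geq1+\frac{b-c}{c+1}\,\mu\geq1+\frac{b-c}b\,\mu.
\]
By Lemma \ref{basic}(4), $e^{(1-x)\Lambda}\geq1+(1-x)\mu\geq1+(1-x)\mu c/b$. Multiplying these two bounds proves \eqref{eq:goal}.

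\textbf{Case 2.} $b<c$.

Put $v=b/c\in(0,1)$ and $L=c\ln\xi$. Then $0\leq L\leq\mu\leq\Lambda$ and $w=1+\mu(v-x)/v$. The logarithm of the left side of \eqref{eq:goal} is
\[
J=(1-x)\Lambda-(1-v)L.
\]
If $x\geq v$, then $J\geq(v-x)L\geq(v-x)\mu/v=w-1$, and hence $e^J\geq w$.

If $x<v$, then $1\leq w\leq1+\mu$. By Lemma \ref{basic}(3), $\Lambda-L=\ln(1/h)\geq\ln(1+\mu)\geq\ln w$. Also $(v-x)\Lambda\geq(v-x)\mu=v(w-1)\geq v\ln w$. Therefore
\[
J=(v-x)\Lambda+(1-v)(\Lambda-L)\geq\ln w,
\]
as required. \qed

\section{The sampling theorem}

Let $G$ be a graph of order $n$, and fix a linear order on $V=V(G)$. We identify components with their vertex sets, and write $N(C)$ for the set of vertices outside $C$ that have a neighbor in $C$.

For a feasible set $X$ and a vertex $u\notin X$, let $D(X,u)$ be the union of those components of $G[X]$ that contain a neighbor of $u$. Then $X\cup\{u\}$ is infeasible if and only if $|D(X,u)|\geq r$. We arrange $D(X,u)$ in a list $\mathcal L(X,u)$ by repeating the following step as long as possible: append the least unlisted vertex of $X$ that has a listed neighbor or, if there is none, the least unlisted neighbor of $u$ in $X$. The list has two properties.
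\begin{itemize}
\item[(L1)] The components in $D(X,u)$ appear one after another, in the order of the least neighbors of $u$ that they contain.
\item[(L2)] If $S\supseteq X$ is feasible, $u\notin S$, and $X$ contains an initial segment of $\mathcal L(S,u)$, then this is also an initial segment of $\mathcal L(X,u)$.
\end{itemize}
Property (L1) is immediate. Property (L2) follows by induction along the segment, since every candidate of either kind in $X$ is a candidate of the same kind in $S$.

\begin{defn}\label{choice}
Let $M\subseteq X$ be a set of {\it marked} vertices. Let $z_1,\ldots,z_d$ be the unmarked terms of $\mathcal L(X,u)$, in order, and put $a=\min\{d,r\}$. For $1\leq i\leq a$, let $C_i$ be the component of $G[X]$ containing $z_i$. Let $R_i$ consist of $C_i\setminus M$ together with the first $a-|C_i\setminus M|$ of the vertices $z_1,\ldots,z_d$ that lie outside $C_i$. We say that $a$, $C_i$ and $R_i$ are {\it determined by $(X,M,u)$}.
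\end{defn}

Since $|C_i\setminus M|\leq\min\{d,r\}$, the set $R_i$ is well defined and consists of exactly $a$ unmarked vertices.

\medskip
\noindent\textbf{The process.} Give every vertex $v$ a {\it time} $t_v$ and a number $\theta_v$, all independent and uniform in $(0,1)$. We ignore the null event that two times coincide. Start with $X=M=\emptyset$ and with no vertex discarded. Scan the vertices in order of increasing time, and apply to each vertex $u$ the first applicable rule below.
\begin{enumerate}
\item If $u$ has been discarded, do nothing.
\item If $X\cup\{u\}$ is feasible, add $u$ to $X$.
\item Otherwise, use Definition \ref{choice} for $(X,M,u)$. If $a=0$, discard $u$. If $a\geq1$, put $i=\lceil a\theta_u\rceil$, add $R_i$ to $M$, and discard all vertices of $N(C_i)$, which include $u$.
\end{enumerate}
The process returns the final set $X$. This set is feasible, although it need not be maximal.

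\medskip
The first lemma shows that Rule 3 acts on a subset of $S$ just as it would on $S$ itself, as soon as at most $r$ specified unmarked vertices are present.

\begin{lem}\label{consistent}
Let $S$ be a maximal feasible set, $M\subseteq X\subseteq S$ and $u\notin S$. Let $a$, $C_i$ and $R_i$ be determined by $(S,M,u)$. Suppose that $a=0$, or that $i$ is an index with $R_i\subseteq X$. Then $X\cup\{u\}$ is infeasible, and $(X,M,u)$ determines the same number $a$ and, in the second case, the same sets $C_i$ and $R_i$ for this index $i$.
\end{lem}

\pf Let $z_1,\ldots,z_d$ be the unmarked terms of $\mathcal L(S,u)$. If $d\leq r$, then $X$ contains all of them, so $D(S,u)\subseteq X$. Thus $D(X,u)=D(S,u)$ and the two lists coincide. As $S\cup\{u\}$ is infeasible, the result follows.

Now let $d>r$, so that $a=r$. Write $C=C_i$ and $R=R_i$. Since $C\subseteq R\cup M\subseteq X$, the set $C$ is a component of $G[X]$, and it lies in $D(X,u)$. Put $p=|C\setminus M|$, and let $j$ be the number of unmarked terms before $C$ in $\mathcal L(S,u)$. Then $j<i\leq r$.

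\textbf{Case 1.} $j+p\leq r$.

Here $R=\{z_1,\ldots,z_r\}$, so $X$ contains the initial segment of $\mathcal L(S,u)$ that ends at $z_r$. By (L2), $z_1,\ldots,z_r$ are also the first $r$ unmarked terms of $\mathcal L(X,u)$. All the assertions follow.

\textbf{Case 2.} $j+p>r$.

Here $R=(C\setminus M)\cup\{z_1,\ldots,z_{r-p}\}$, and $z_1,\ldots,z_{r-p}$ precede $C$. By (L2), they are also the first $r-p$ unmarked terms of $\mathcal L(X,u)$. Hence $R\subseteq D(X,u)$, so $X\cup\{u\}$ is infeasible and $(X,M,u)$ determines the number $a=r$.

Let $j'$ be the number of unmarked terms before $C$ in $\mathcal L(X,u)$. We have just seen that $j'\geq r-p$. By (L1), a component of $G[X]$ listed before $C$ contains a neighbor of $u$ that is smaller than every neighbor of $u$ in $C$. It therefore lies in a component of $G[S]$ listed before $C$. Thus $j'\leq j$, and
\[
j'<i\leq r\leq j'+p.
\]
So the $i$th unmarked term of $\mathcal L(X,u)$ lies in $C$, and $(X,M,u)$ determines the same sets $C$ and $R$. \qed

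\medskip
Fix a maximal feasible set $S$. A {\it state} is a pair $(M,U)$ with $M\subseteq S$ and $U\subseteq V\setminus S$. The set $U$ will represent the vertices outside $S$ that have not been discarded. The {\it initial state} is $(\emptyset,V\setminus S)$.

For $u\in U$, let $a$, $C_i$ and $R_i$ be determined by $(S,M,u)$. We define the {\it moves at $u$}, each of which has two sets $R,Q$ and a weight $\pi$.
\begin{itemize}
\item If $a=0$, there is one move $(u,0)$, with $R=\emptyset$, $Q=\{u\}$ and $\pi=1$.
\item If $a\geq1$, there are $a$ moves $(u,i)$, $1\leq i\leq a$, with $R=R_i$, $Q=N(C_i)\cap U$ and $\pi=1/a$.
\end{itemize}
A move leads to the state $(M\cup R,U\setminus Q)$. Note that $|R|=a\leq r$, that $u\in Q$, and that the weights of the moves at $u$ sum to $1$.

We call $S$ {\it tight} if $|D(S,u)|=r$ for every $u\notin S$ and no component of $G$ is contained in $S$.

\begin{lem}\label{charge}
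In every state $(M,U)$, the sum over all moves satisfies
\[
\sum\pi\frac{|R|}{|Q|}\leq|S\setminus M|.
\]
If $S$ is not tight, then the inequality is strict in the initial state.
\end{lem}

\pf A move $(u,0)$ contributes nothing. A move $(u,i)$ with $i\geq1$ contributes $1/|N(C_i)\cap U|$, and we charge this amount to the $i$th unmarked term of $\mathcal L(S,u)$, which lies in $C_i$.

Let $z\in S\setminus M$ lie in the component $C$ of $G[S]$. Then $z$ is charged only by moves at vertices of $N(C)\cap U$. It is charged at most once for each such vertex, and each charge equals $1/|N(C)\cap U|$. So its total charge is at most $1$, which proves the inequality.

Consider the initial state. If $|D(S,u)|>r$, then the last term of $\mathcal L(S,u)$ is not charged by any move at $u$, although $u$ has a neighbor in its component. Its total charge is then less than $1$. If $S$ contains a component of $G$, then the vertices of that component are not charged at all. \qed

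\medskip
We can now prove the sampling theorem.

\begin{theo}\label{sampling}
Let $S$ be a maximal feasible set of size $s$ in a graph of order $n$. Then the process returns $S$ with probability at least $1/W(n,s)$. If $s\leq rn/k$ and $S$ is not tight, then the probability is greater than $1/W(n,s)$.
\end{theo}

\pf A {\it history} from a state $(M,U)$ is a sequence of successive moves $(u_1,i_1),\ldots,(u_\nu,i_\nu)$ that starts at $(M,U)$ and ends at a state whose second set is empty. Let $R^j$, $Q^j$ and $\pi_j$ belong to the $j$th move. The sets $R^j$ are disjoint subsets of $S$, and the sets $Q^j$ partition $U$. For $0\leq y<1$, associate with the history the event that
\begin{itemize}
\item[(i)] $y<t_{u_1}<\cdots<t_{u_\nu}$;
\item[(ii)] for every $j$, we have $t_v<t_{u_j}$ for $v\in R^j$, and $t_v>t_{u_j}$ for $v\in Q^j\setminus\{u_j\}$;
\item[(iii)] $\lceil|R^j|\theta_{u_j}\rceil=i_j$ for every $j$.
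\end{itemize}
As all the sets $R^j$ and $Q^j$ are pairwise disjoint, this event has probability
\[
\int_{y<\tau_1<\cdots<\tau_\nu<1}\ \prod_{j=1}^\nu\pi_j\,\tau_j^{|R^j|}(1-\tau_j)^{|Q^j|-1}\,d\tau_1\cdots d\tau_\nu.
\]
Let $P_{M,U}(y)$ be the sum of these probabilities over all histories from $(M,U)$. Then $P_{M,\emptyset}(y)=1$. For $U\neq\emptyset$, separating the first move gives
\begin{equation}\label{eq:rec}
P_{M,U}(y)=\int_y^1\sum\pi\,t^{|R|}(1-t)^{|Q|-1}P_{M\cup R,\,U\setminus Q}(t)\,dt,
\end{equation}
where the sum is over all moves in the state $(M,U)$.

\medskip
\noindent\textbf{Claim 1.} The process returns $S$ with probability at least $P_{\emptyset,V\setminus S}(0)$.

\noindent\textbf{Proof of Claim 1.} Consider the event, with $y=0$, of a history from the initial state. Let $(M_j,U_j)$ be the state after $j$ moves. By (i) and (ii), $u_j$ is the vertex of least time in $U_{j-1}=Q^j\cup\cdots\cup Q^\nu$, and then (iii) determines $i_j$. So the history can be recovered from the times and the numbers $\theta_v$. Hence the events of distinct histories are disjoint, and it suffices to show that on each of them the process returns $S$.

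We check by induction along the scan that the following holds. The set $X$ consists of the scanned vertices of $S$, and if exactly $j$ of the vertices $u_1,\ldots,u_\nu$ have been scanned, then the marked set is $M_j$ and the discarded set is $(V\setminus S)\setminus U_j$.

When a vertex of $S$ is scanned, it has not been discarded, and Rule 2 adds it to $X$ because $S$ is feasible. A vertex of $Q^j\setminus\{u_j\}$ is scanned after $u_j$, so it has already been discarded. When $u_j$ is scanned, it has not been discarded, the marked set is $M_{j-1}$, and $R^j\subseteq X$ by (ii). By Lemma \ref{consistent} and (iii), Rule 3 applies and marks $R^j$. It discards $u_j$ alone if $i_j=0$, and otherwise it discards $N(C)\subseteq V\setminus S$, where $C$ is the component of $G[S]$ used in the $j$th move. In both cases the newly discarded vertices are exactly those of $Q^j$. This completes the induction and proves Claim 1.

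\medskip
Let $\ell=s/r$ and $q=\lfloor n/\ell\rfloor$, as in \eqref{eq:W}. Since $s\leq n$, we have $q\geq r$. Take the weight functions $f$ and $g$ with $c=q-r$.

\medskip
\noindent\textbf{Claim 2.} $P_{M,U}(y)\geq f(y)^{|S\setminus M|}g(y)^{|U|}$ for every state $(M,U)$ and every $0\leq y<1$.

\noindent\textbf{Proof of Claim 2.} We use induction on $|U|$. If $U=\emptyset$, the claim holds because $f\leq1$. Let $U\neq\emptyset$, and put $\Psi=f^{|S\setminus M|}g^{|U|}$. We apply in turn the induction hypothesis, Theorem \ref{ineq}, and Lemma \ref{charge} together with $A\geq0$. With all functions evaluated at $t\in(0,1)$, the integrand of \eqref{eq:rec} is at least
\begin{align}
\frac{\Psi}{1-t}\sum\pi\,\xi^{|Q|}\eta^{-|R|}
&\geq\frac{\Psi}{1-t}\Big(|U|B-A\sum\pi\frac{|R|}{|Q|}\Big)\notag\\
&\geq\frac{\Psi}{1-t}\big(|U|B-|S\setminus M|A\big)=-\Psi'.\label{eq:step}
\end{align}
By Lemma \ref{basic}(2), $\Psi(t)\to0$ as $t\to1$. Integration gives $P_{M,U}(y)\geq\Psi(y)$, which proves Claim 2.

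\medskip
By the two claims, the process returns $S$ with probability at least
\[
f(0)^{s}g(0)^{n-s}=F_c(0)^{(q+1)\ell-n}F_{c+1}(0)^{n-q\ell}=\frac1{W(n,s)}.
\]
Finally, suppose that $s\leq rn/k$ and $S$ is not tight. Then $V\setminus S\neq\emptyset$ and $q\geq k$, so $c\geq1$ and $A>0$. By Lemma \ref{charge}, the inequality in \eqref{eq:step} is strict in the initial state for all $t\in(0,1)$. Hence the final bound is strict. \qed

\section{The maximum number of maximal generalized $k$-independent sets of a graph}

The process returns only one set, so its output probabilities sum to $1$. Theorem \ref{sampling} therefore gives \eqref{eq:LYM}.

\begin{theo}\label{lym}
Let $G$ be a graph of order $n$. Then $\sum_S1/W(n,|S|)\leq1$, where $S$ runs over all maximal generalized $k$-independent sets of $G$.
\end{theo}

We now describe the extremal graphs. Call a graph {\it $k$-full} if it has at least $k$ vertices and every $k$ of its vertices induce a connected subgraph. In such a graph every larger set of vertices also induces a connected subgraph. So a graph of order $j\geq k$ is $k$-full if and only if it is $(j-k+1)$-connected, and in that case its maximal feasible sets are precisely its $\binom jr$ subsets of size $r$.

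\begin{lem}\label{full}
If every maximal feasible set of $G$ is tight, then every component of $G$ is $k$-full.
\end{lem}

\pf Let $H$ be a component of $G$. It has at least $k$ vertices, since otherwise it would be contained in every maximal feasible set.

We first show that every connected $r$-subset $C$ of $H$ dominates $H$. If not, there is a vertex $z$ at distance two from $C$, and $z$ has a neighbor $u\in N(C)$. Extend the feasible set $C\cup\{z\}$ to a maximal feasible set $S$. Then $u\notin S$ and $C\cup\{z\}\subseteq D(S,u)$, so $S$ is not tight, a contradiction.

Suppose now that some $k$ vertices of $H$ induce a disconnected subgraph. They form a feasible set, which we extend to a maximal feasible set $S$. Choose $u\in H\setminus S$. Since $|D(S,u)|=r<|S\cap H|$, there is a vertex $z\in(S\cap H)\setminus D(S,u)$. It has no neighbor in the connected $k$-set $D(S,u)\cup\{u\}$. A connected $r$-subset of this set therefore fails to dominate $z$, a contradiction. \qed

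\begin{theo}\label{size}
Let $G$ be a graph of order $n$, and let $1\leq s\leq n$. Then
\[
\phi_k(G,s)\leq W(n,s).
\]
The bound is attained whenever $k-1$ divides $s$. If $s\leq(k-1)n/k$, then equality holds if and only if $k-1$ divides $s$ and $G$ is a disjoint union of $s/(k-1)$ $k$-full graphs whose orders differ by at most one.
\end{theo}

\pf The bound follows from Theorem \ref{lym}. If $\ell=s/r$ is an integer, it is attained by $(q+1)\ell-n$ copies of $K_q$ and $n-q\ell$ copies of $K_{q+1}$. If also $s\leq rn/k$, then $q\geq k$, and each clique may be replaced by any $k$-full graph of the same order.

Conversely, suppose that $s\leq rn/k$ and $\phi_k(G,s)=W(n,s)$. By Theorem \ref{sampling}, each maximal feasible set of size $s$ is returned with probability exactly $1/W(n,s)$, and so it is tight. These probabilities sum to $1$, while every maximal feasible set is returned with positive probability. Hence there are no others. By Lemma \ref{full}, all components of $G$ are $k$-full. A maximal feasible set has $r$ vertices in each of them, so their number is $\ell=s/r$. If their orders are $n_1,\ldots,n_\ell$, then $\phi_k(G,s)=\prod_i\binom{n_i}r$. The ratio
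\begin{equation}\label{eq:ratio}
\binom{j+1}r\Big/\binom jr=\frac{j+1}{j+1-r}\qquad(j\geq r)
\end{equation}
is strictly decreasing in $j$. Thus the product is smaller than $W(n,s)$ unless the orders differ by at most one. \qed

\medskip
In particular, a graph of order $n$ whose maximum generalized $k$-independent sets have size $s$ has at most $W(n,s)$ of them. To remove the dependence on $s$, we need the following facts about $\gamma_k$.

\begin{lem}\label{gamma}
The function $j\mapsto\binom jr^{1/j}$ on the integers $j\geq r$ attains its maximum $\gamma_k$ at a unique integer $m_k$, and $m_k\geq2r\geq k$. Moreover, $\gamma_k=2-(1+o(1))\frac{\ln k}{2k}$ as $k\to\infty$.
\end{lem}

\pf The function is less than $2$, equals $1$ at $j=r$, exceeds $1$ at $j=k$, and tends to $1$. So the maximum exists and $1<\gamma_k<2$. By \eqref{eq:ratio}, the sequence $\ln\binom jr-j\ln\gamma_k$ is strictly concave. Hence there are at most two maximizers, and if there are two, they are consecutive. In that case $\gamma_k$ is rational by \eqref{eq:ratio}. Since a power of $\gamma_k$ is an integer, $\gamma_k$ is then an integer, which is impossible.

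Write $m=m_k$. Comparing $m$ with $m+1$ gives $(m+1)/(m+1-r)\leq\gamma_k<2$, so $m\geq2r$. Comparing $m$ with $m-1$ gives $\gamma_k\leq m/(m-r)$. By Stirling's formula,
\[
\gamma_k\geq\binom{2r}r^{1/(2r)}=2\exp\Big(-(1+o(1))\frac{\ln r}{4r}\Big),
\]
and hence $m=(2+o(1))r$. The matching upper bound follows from $\binom mr\leq2^m/\sqrt m$. \qed

\begin{theo}\label{main}
Let $k\geq2$, and let $G$ be a graph of order $n$. Then
\[
\Phi_k(G)\leq\phi_k(G)\leq\gamma_k^{\,n}=\binom{m_k}{k-1}^{n/m_k}.
\]
Each of $\Phi_k(G)$ and $\phi_k(G)$ equals $\gamma_k^{\,n}$ if and only if every component of $G$ is an $(m_k-k+1)$-connected graph of order $m_k$.
\end{theo}

\pf In \eqref{eq:W}, the first exponent is positive and the second is nonnegative. Since $\binom jr\leq\gamma_k^{\,j}$ for all $j\geq r$, we have
\[
W(n,s)\leq\gamma_k^{\,q((q+1)\ell-n)+(q+1)(n-q\ell)}=\gamma_k^{\,n},
\]
and equality requires $q=m_k$. By Theorem \ref{lym}, $\phi_k(G)\leq\gamma_k^{\,n}$.

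Suppose that $\phi_k(G)=\gamma_k^{\,n}$. Then every maximal feasible set $S$ is returned with probability exactly $1/W(n,|S|)=\gamma_k^{-n}$. In particular, $\lfloor rn/|S|\rfloor=m_k\geq k$, so $S$ is tight by Theorem \ref{sampling}. By Lemma \ref{full}, all components of $G$ are $k$-full. If their orders are $n_1,n_2,\ldots$, then $\prod_i\binom{n_i}r=\gamma_k^{\,n}$, and Lemma \ref{gamma} gives $n_i=m_k$ for all $i$.

Conversely, a disjoint union of $k$-full graphs of order $m_k$ has $\gamma_k^{\,n}$ maximal feasible sets. They all have the same size, so they are all maximum. \qed

\medskip
For $k=2$ the extremal components are triangles. For $k=3$ they are the graphs obtained from $K_5$ by deleting a possibly empty matching, in agreement with \cite{TuLiDu}. The next corollary shows that the bound is nearly attained for all large $n$, and that connected graphs have the same growth rate.

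\begin{coro}\label{alln}
Let $m=m_k$.

(1) If $n\geq m^2$, then some graph $G$ of order $n$ has $\Phi_k(G)>\frac34\gamma_k^{\,n}$.

(2) If $n>m$, then some connected graph $G$ of order $n$ has $\Phi_k(G)\geq\gamma_k^{\,n-m}$.
\end{coro}

\pf (1) Write $n=tm+i$ with $0\leq i<m$, and define $\delta_+,\delta_-\geq0$ by $\binom{m\pm1}r=\gamma_k^{\,m\pm1}e^{-\delta_\pm}$. By \eqref{eq:ratio} and $m\geq2r$,
\[
\delta_++\delta_-=\ln\Big(1+\frac r{(m-r)(m+1)}\Big)<\frac1m.
\]
The graphs $iK_{m+1}\cup(t-i)K_m$ and $(m-i)K_{m-1}\cup(t+1-m+i)K_m$ have $\gamma_k^{\,n}e^{-i\delta_+}$ and $\gamma_k^{\,n}e^{-(m-i)\delta_-}$ maximum feasible sets, respectively. Taking a weighted average gives
\[
\min\{i\delta_+,(m-i)\delta_-\}\leq\frac{i(m-i)}m(\delta_++\delta_-)<\frac14,
\]
and $e^{-1/4}>3/4$.

(2) Write $n-1=tm+i$ with $0\leq i<m$, and join a new vertex to all vertices of $tK_m\cup iK_1$. A feasible set containing the new vertex has at most $r$ elements. So the $\gamma_k^{\,tm}$ maximum feasible sets of $tK_m\cup iK_1$ remain maximum. \qed

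\medskip
The process needs only a random order of the vertices and a random index at each use of Rule 3, so one run takes time polynomial in $n$. In $\lceil2n\gamma_k^{\,n}\rceil$ independent runs, a given maximal feasible set is missed with probability at most $e^{-2n}$. Removing repeated and nonmaximal outputs, we obtain the following.

\begin{coro}
There is a randomized algorithm that lists all maximal generalized $k$-independent sets of a graph of order $n$ in time $\gamma_k^{\,n}n^{O(1)}$, with probability at least $1-e^{-n}$.
\end{coro}

The upper bounds hold in a wider setting. Let $\mathcal C$ be a nonempty class of connected graphs of order at most $k-1$ that is closed under taking connected induced subgraphs, and call $X$ feasible if all components of $G[X]$ belong to $\mathcal C$. Then subsets of feasible sets are feasible, and components of feasible sets have at most $r$ vertices. Moreover, for feasible $X$, the feasibility of $X\cup\{u\}$ depends only on $u$ and $D(X,u)$. The proofs in Section 3 use no other property of feasibility. Hence the upper bounds in Theorems \ref{lym}, \ref{size} and \ref{main} hold for the maximal sets of every such family.

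Two questions remain open. When $m_k$ does not divide $n$ and $n\geq m_k^2$, our results determine the maximum of $\phi_k$ only up to a factor of $4/3$. We expect that it is attained by a disjoint union of cliques for all large $n$; for $k=3$ this is stated without proof in \cite{TuLiDu}. Also, Tu, Zhang and Shi \cite{TuZhangShi} consider sets whose induced subgraph contains no path of order $k$. For $k\geq4$ such sets can induce arbitrarily large components, and we do not know whether the bound $\gamma_k^{\,n}$ holds for the maximal ones.

\begin{thebibliography}{99}\small

\bibitem{Bollobas} B. Bollob\'as, On generalized graphs, Acta Math. Acad. Sci. Hungar. 16 (1965) 447--452.

\bibitem{Byskov} J.M. Byskov, Enumerating maximal independent sets with applications to graph colouring, Oper. Res. Lett. 32 (2004) 547--556.

\bibitem{Drange} P.G. Drange, M.S. Dregi, P. van 't Hof, On the computational complexity of vertex integrity and component order connectivity, arXiv:1403.6331.

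\bibitem{Eppstein} D. Eppstein, Small maximal independent sets and faster exact graph coloring, J. Graph Algorithms Appl. 7 (2003) 131--140.

\bibitem{Fomin} F.V. Fomin, S. Gaspers, D. Lokshtanov, S. Saurabh, Exact algorithms via monotone local search, J. ACM 66 (2019), Article 8.

\bibitem{Kumar} M. Kumar, D. Lokshtanov, A $2\ell k$ kernel for $\ell$-component order connectivity, arXiv:1610.04711.

\bibitem{LiXu} P. Li, M. Xu, The maximum number of maximum generalized 4-independent sets in trees, J. Graph Theory 107 (2024).

\bibitem{Lubell} D. Lubell, A short proof of Sperner's lemma, J. Combin. Theory 1 (1966) 299.

\bibitem{Miller} R.E. Miller, D.E. Muller, A problem of maximum consistent subsets, IBM Research Report RC-240, 1960.

\bibitem{Moon} J.W. Moon, L. Moser, On cliques in graphs, Israel J. Math. 3 (1965) 23--28.

\bibitem{Nielsen} J.M. Nielsen, On the number of maximal independent sets in a graph, BRICS Report RS-02-15, 2002.

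\bibitem{PPZ} R. Paturi, P. Pudl\'ak, F. Zane, Satisfiability coding lemma, Chicago J. Theoret. Comput. Sci. (1999), Article 11.

\bibitem{SunLi} W. Sun, S. Li, On the maximal number of maximum dissociation sets in forests with fixed order and dissociation number, Taiwanese J. Math. 27 (2023) 647--683.

\bibitem{TuLiDu} J. Tu, Y. Li, J. Du, Maximal and maximum dissociation sets in general and triangle-free graphs, Appl. Math. Comput. 426 (2022) 127107; arXiv:2103.01402.

\bibitem{TuZhangShi} J. Tu, Z. Zhang, Y. Shi, The maximum number of maximum dissociation sets in trees, J. Graph Theory 96 (2021) 472--489; arXiv:1911.08154.

\bibitem{WangXuZhang} M. Wang, M. Xu, N. Zhang, The maximum number of maximal dissociation sets in trees, arXiv:2608.16639.

\bibitem{Wilf} H.S. Wilf, The number of maximal independent sets in a tree, SIAM J. Algebraic Discrete Methods 7 (1986) 125--130.

\bibitem{Yannakakis} M. Yannakakis, Node-deletion problems on bipartite graphs, SIAM J. Comput. 10 (1981) 310--327.

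\bibitem{ZhangXu} N. Zhang, M. Xu, On the maximum number of maximum generalized $k$-independent sets in forests, arXiv:2611.41090.

\bibitem{Zito} J. Zito, The structure and maximum number of maximum independent sets in trees, J. Graph Theory 15 (1991) 207--221.

\end{thebibliography}

\end{document}
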